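\documentclass[reqno,twoside,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\HT{\mathcal H_T}
\def\e{\epsilon}
\def\vt{\vartheta}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\Inner}[1]{\langle #1\rangle}

\title{Parabolic scaling of a stochastic wave map: short proofs of the limit and fluctuation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the law of large numbers and of the central limit theorem of Cerrai and Xie for a parabolically rescaled damped wave map from the line into the sphere, driven by co-normal noise. The law of large numbers is obtained under the original assumptions, with convergence in mean square. The central limit theorem, as originally stated, lacks a condition on the initial velocity. We find the necessary and sufficient condition, and under it we prove the theorem in mean square, with fewer assumptions on the initial position. The proofs rest on the first-order system satisfied by the two currents of the map and on one comparison estimate in $L^2$.
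\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A damped wave map, observed over long times and large distances, is expected to behave like a solution of the harmonic map heat flow. In \cite{CX}, Cerrai and Xie studied this transition for maps from $\R$ into $\mathbb S^2$ whose velocity is randomly rotated in the tangent plane. Their model is
\[
\partial_t^2u+|\partial_tu|^2u=\partial_x^2u+|\partial_xu|^2u-\gamma\,\partial_tu+(u\times\partial_tu)\circ\partial_tw,
\]
where $\gamma>0$ and $w$ is a spatially homogeneous Wiener process with finite spectral measure $\mu$. We write $\tau(u):=\partial_x^2u+|\partial_xu|^2u$. In It\^o form, the equation for the rescaled map $u_\e(t,x)=u(t/\e,x/\sqrt\e)$ is
\begin{equation}\label{SPDE}
\left\{\begin{array}{l}
\e\,\partial_t^2u_\e+\e|\partial_tu_\e|^2u_\e=\tau(u_\e)-\gamma_0\,\partial_tu_\e+\sqrt\e\,(u_\e\times\partial_tu_\e)\,\partial_tw^\e,\\[6pt]
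u_\e(0)=u_0^\e,\qquad \partial_tu_\e(0)=v_0^\e,
\end{array}\right.
\end{equation}
where $w^\e$ is the rescaled noise and $\gamma_0:=\gamma+\mu(\R)/2$.

Two main results are stated in \cite{CX}. The first is a law of large numbers: as $\e\downarrow0$, the map $u_\e$ converges to the solution of
\begin{equation}\label{heat}
\gamma_0\,\partial_tu=\tau(u),\qquad u(0)=u_0.
\end{equation}
The second is a central limit theorem. If $w$ is a mollification of a fractional noise $w^H$ with $H\in(1/2,1)$, then $\e^{H/2-1}(u_\e-u)$ converges to the solution of
\begin{equation}\label{linear}
\gamma_0\,\partial_t\varrho=\partial_x^2\varrho+|\partial_xu|^2\varrho+2(\partial_xu\cdot\partial_x\varrho)u+(u\times\partial_tu)\,\partial_tw^H,\qquad\varrho(0)=0.
\end{equation}
The purpose of this paper is to give simpler proofs of both.

\smallskip

The problem belongs to the study of the small-mass limit for stochastic wave equations, which goes back to Cerrai and Freidlin \cite{CF}. Solutions constrained to the unit sphere of $L^2$ are considered in \cite{BC} and \cite{CX0}, and convergence rates for unconstrained semilinear equations are obtained in \cite{BL}. The deterministic passage from wave maps to the heat flow is treated in \cite{JLTZ}, for smooth data. For \eqref{SPDE} itself, the only proofs we know of are those in \cite{CX}.

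\smallskip

Our first result, Theorem \ref{LLN}, is the law of large numbers. The hard part is a uniform bound in $L^2(0,T;\dot H^2)$. In \cite{CX} it comes from an exponentially weighted second-order energy estimate, followed by a separate estimate with boundary terms on a light cone. We work instead with the currents $u_\e\times\partial_xu_\e$ and $u_\e\times\partial_tu_\e$, whose equations do not contain the cubic terms of \eqref{SPDE}. A single energy inequality then gives the bound, and its error terms are absorbed without Gronwall's lemma. The currents also pass to weak limits. The limit can therefore be identified path by path, with no tightness argument and no change of probability space.

\smallskip

Our second result, Theorem \ref{CLT}, concerns the fluctuations. Here the statement in \cite{CX} has to be corrected. Its hypotheses allow $v_0^\e$ to be of order $\e^{-1/2}$. Such a velocity displaces the map by an amount of order $\sqrt\e$, which exceeds the scale $\e^{1-H/2}$ of the fluctuations, and the conclusion fails (Remark \ref{counter}). We prove that the conclusion holds if and only if $\e^{H/2}v_0^\e\to0$ in $H^{-1}(\R)$. Thus we recover it in every case in which it is true.

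The main simplification is to estimate $u_\e-u$ directly, without first subtracting a stochastic convolution. This gives
\begin{equation}\label{rate-intro}
\E\sup_{t\in[0,T]}\norm{u_\e(t)-u(t)}_{L^2}^2+\E\int_0^T\norm{u_\e(t)-u(t)}_{H^1}^2\,dt\lesssim\e+\norm{u_0^\e-u_0}_{L^2}^2
\end{equation}
for every admissible noise. The rate in \cite{CX}, for fractional noise, is $\e^{3/2-H-\alpha}$ with $\alpha>0$. Estimate \eqref{rate-intro} disposes of the nonlinear remainder. Together with an explicit formula for $u_\e\times\partial_tu_\e$, it also gives the convergence of the noise term. We need no auxiliary regularized problems and no higher regularity theory for \eqref{heat}, and the $\dot H^3$ and $H^1$ conditions on $u_0^\e$ in \cite[Theorem 3.5]{CX} can be dropped.

\smallskip

Several of our tools are borrowed. Taking the cross product with the map in order to pass to weak limits is due to Shatah \cite{Sh} and Chen \cite{Ch}; see \cite{BO2} for stochastic wave maps. Stochastic energy inequalities on light cones appear in \cite{BO}. Shifting the velocity by a multiple of the position is a classical device for damped waves \cite[Chapter IV]{Te}, and \eqref{rate-intro} is a modulated energy estimate in the spirit of Brenier, Natalini and Puel \cite{BNP}. From \cite{CX} we take the pathwise energy bound, the idea of studying $u_\e\times\partial_tu_\e$ through its own equation in a negative Sobolev space, and the reduction of the fluctuations to a stochastic convolution. All the estimates we use are proved below. We do not revisit the complementary results of \cite{CX} on $\partial_tu_\e$ and on the higher regularity of $u$.

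\section{Notations, assumptions and preliminary results}

We fix $T>0$. Function spaces are over $\R$, with values in $\R^3$, unless otherwise indicated. We write $|\cdot|$ for the Euclidean norm, $\norm\cdot$ and $\Inner{\cdot,\cdot}$ for the norm and scalar product of $L^2$, and
\[
\HT:=L^2(0,T;L^2),\qquad \F f(\zeta):=\int_\R e^{-ix\zeta}f(x)\,dx,\qquad \norm f_{H^{-1}}^2:=\frac1{2\pi}\int_\R\frac{|\F f(\zeta)|^2}{1+\zeta^2}\,d\zeta.
\]
For $k\ge1$, $f\in\dot H^k$ means that $\partial_xf\in H^{k-1}$. We denote by $M$ the set of maps $u:\R\to\mathbb S^2$, and by $\mathcal M$ the set of pairs $(u,v)$ with $u\in M$ and $u\cdot v=0$. Constants, including those implicit in $\lesssim$ and $\asymp$, never depend on $\e$, on $\omega$ or on the cutoff parameter $R$ below.

Since $\sup|g|\le\frac12\int|g'|$ for $g\in W^{1,1}$, we have
\begin{equation}\label{Agmon}
\norm f_{L^\infty}^2\le\norm f\,\norm{\partial_xf},\qquad \norm f_{L^4}^4\le\norm f^3\norm{\partial_xf},\qquad f\in H^1.
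\end{equation}
By duality, $L^1$ is continuously embedded in $H^{-1}$.

\subsection{The noise and the initial conditions}

\begin{Hypothesis}\label{H1}
The symmetric measure $\mu$ satisfies
\[
c_0:=\mu(\R)<\infty,\qquad c_1:=\int_\R\lambda^2\,\mu(d\lambda)<\infty.
\]
\end{Hypothesis}

Let $\{e_k\}$ be an orthonormal basis of $L^2(\mu;\mathbb C)$ with $e_k(-\lambda)=\overline{e_k(\lambda)}$. The rescaled noise is $w^\e=\sum_k\xi_k^\e\beta_k$, where the $\beta_k$ are independent Brownian motions and $\xi_k^\e(x)=\F(e_k\mu)(x/\sqrt\e)$. The functions $\xi_k^\e$ are real and of class $C^1$, and Parseval's identity gives
\begin{equation}\label{sums}
\sum_k(\xi_k^\e)^2=c_0,\qquad\sum_k\xi_k^\e\,\partial_x\xi_k^\e=0,\qquad\sum_k(\partial_x\xi_k^\e)^2=\frac{c_1}\e.
\end{equation}
Before Section \ref{sec-z} we use nothing else about the noise, and the $\beta_k$ and the filtration may depend on $\e$.

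\begin{Hypothesis}\label{H2}
The data $(u_0^\e,v_0^\e)$, $\e\in(0,1)$, belong to $(\dot H^2\times H^1)\cap\mathcal M$, and
\[
\Lambda^2:=\sup_{\e\in(0,1)}\big(\norm{\partial_xu_0^\e}^2+\e\norm{v_0^\e}^2\big)<\infty.
\]
\end{Hypothesis}

We also set
\[
E_\e:=\e\norm{\partial_x^2u_0^\e}^2+\e^2\norm{\partial_xv_0^\e}^2.
\]
Hypothesis 2 of \cite{CX} is equivalent to our Hypothesis \ref{H2} together with $\sup_\e E_\e<\infty$.

\subsection{Solutions}

A solution of \eqref{SPDE} is an adapted $\mathcal M$-valued process $(u_\e,v_\e)$, with $v_\e=\partial_tu_\e$ and with paths in $C([0,T];H^2_{\rm loc}\times H^1_{\rm loc})$, which satisfies the integrated equation in $L^2_{\rm loc}$. This is the class in which $u_\e$ is defined in \cite[Theorem 2.4]{CX}, on the basis of the existence and uniqueness theorem of Brze\'zniak and Ondrej\'at \cite[Theorem 11.1]{BO}. We take $u_\e$ as given. Our arguments apply to any solution in this class, and assume no integrability at spatial infinity.

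A solution of \eqref{heat} is an $\mathbb S^2$-valued map $u\in L^\infty(0,T;\dot H^1)\cap L^2(0,T;\dot H^2)$ such that $\gamma_0(u(t)-u_0)=\int_0^t\tau(u(s))\,ds$ for $t\in[0,T]$.

\subsection{Spatial fractional noise}\label{sub-frac}

Let $H\in(1/2,1)$ and $\mu_H(d\lambda)=a_H|\lambda|^{1-2H}d\lambda$, with $a_H>0$. The noise with spectral measure $\mu_H$ is $w^H=\sum_k\F(e_k^H\mu_H)\beta_k$. Here $\{e_k^H\}$ is an orthonormal basis of $L^2(\mu_H;\mathbb C)$ made of Schwartz functions with the same symmetry as above.

\begin{Hypothesis}\label{H3}
The function $\eta$ is an even probability density, and $\mu:=|\F\eta|^2\mu_H$ satisfies Hypothesis \ref{H1}. The noise in \eqref{SPDE} is
\[
w^\e=\e^{(1-H)/2}Q^\e w^H,
\]
where $Q^\e$ is the convolution with $\e^{-1/2}\eta(\cdot/\sqrt\e)$.
\end{Hypothesis}

This is the realization of $w^\e$ used in \cite{CX}, and every kernel $\eta$ allowed there is allowed here. The symbol of $Q^\e$ is $m_\e(\lambda):=\F\eta(\sqrt\e\lambda)$. It is real and even, $|m_\e|\le1$, and $m_\e\to1$ pointwise. Under Hypothesis \ref{H3} we take $\xi_k^\e=\e^{(1-H)/2}\F(m_\e e_k^H\mu_H)$. Parseval's identity and a change of variables show that \eqref{sums} still holds.

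\subsection{An alternative formulation}

We define
\[
j_\e:=u_\e\times\partial_xu_\e,\qquad\vt_\e:=u_\e\times v_\e,\qquad n_\e:=v_\e\times\partial_xu_\e.
\]
The vectors $v_\e$ and $\partial_xu_\e$ are orthogonal to $u_\e$, so $n_\e$ is parallel to $u_\e$. Since $\partial_xj_\e=u_\e\times\partial_x^2u_\e$ and $u_\e\cdot\partial_x^2u_\e=-|\partial_xu_\e|^2$, we have
\begin{equation}\label{moduli}
|j_\e|=|\partial_xu_\e|,\qquad|\vt_\e|=|v_\e|,\qquad|\partial_x^2u_\e|^2=|\partial_xj_\e|^2+|j_\e|^4.
\end{equation}
Moreover,
\[
\partial_tj_\e=u_\e\times\partial_xv_\e+n_\e,\qquad\partial_x\vt_\e=u_\e\times\partial_xv_\e-n_\e,
\]
and both are decompositions into a tangent and a normal vector. As $u_\e\cdot\partial_xv_\e=-\partial_xu_\e\cdot v_\e$, it follows that
\begin{equation}\label{algebra}
|\partial_tj_\e|=|\partial_x\vt_\e|,\qquad j_\e\cdot\partial_x\vt_\e=j_\e\cdot\partial_tj_\e,\qquad|\partial_xv_\e|^2\le|\partial_x\vt_\e|^2+|j_\e|^2|v_\e|^2.
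\end{equation}
The paths of $u_\e$ belong to $C^1([0,T];H^1_{\rm loc})$, so $d\vt_\e=u_\e\times dv_\e$, with no It\^o correction. Taking the cross product of $u_\e$ with \eqref{SPDE}, we arrive at the system
\begin{equation}\label{system}
\left\{\begin{array}{l}
dj_\e=(\partial_x\vt_\e+2n_\e)\,dt,\\[6pt]
\e\,d\vt_\e=(\partial_xj_\e-\gamma_0\vt_\e)\,dt-\sqrt\e\,v_\e\,dw^\e.
\end{array}\right.
\end{equation}

\section{Main results}

\subsection{A law of large numbers}

The following theorem contains \cite[Theorem 3.2]{CX}, where the convergence is in probability.

\begin{Theorem}\label{LLN}
Assume Hypotheses \ref{H1} and \ref{H2}, and $\sup_\e E_\e<\infty$. Suppose that $u_0^\e\to u_0$ in $L^2_{\rm loc}$, with $u_0\in\dot H^1\cap M$. Then \eqref{heat} has a unique solution $u$, and for all $\delta_1<1$, $\delta_2<2$ and every bounded interval $I$,
\[
\lim_{\e\to0}\E\Big(\norm{u_\e-u}^2_{C([0,T];H^{\delta_1}(I))}+\norm{u_\e-u}^2_{L^2(0,T;H^{\delta_2}(I))}\Big)=0.
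\]
\end{Theorem}

\subsection{A central limit theorem}

We set
\[
y_\e:=\e^{H/2-1}(u_\e-u).
\]
As in \cite{CX}, equation \eqref{linear} is understood in the mild sense; the definition is recalled in Subsection \ref{sub-linear}.

\begin{Theorem}\label{CLT}
Let $H\in(1/2,1)$ and assume Hypotheses \ref{H2} and \ref{H3}. Let $u_0\in\dot H^1\cap M$ satisfy
\begin{equation}\label{position}
\norm{u_0^\e-u_0}=o(\e^{1-H/2}).
\end{equation}
Then \eqref{heat} has a unique solution $u$, equation \eqref{linear} has a unique solution $\varrho\in L^2(\Omega;\HT)$, and the following are equivalent as $\e\to0$:
\begin{enumerate}
\item[(i)] $\e^{H/2}\norm{v_0^\e}_{H^{-1}}\to0$;
\item[(ii)] $\E\norm{y_\e-\varrho}^2_{\HT}\to0$;
\item[(iii)] $y_\e\to\varrho$ in $\HT$, in probability.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{counter}
Condition (i) holds, for instance, when $v_0^\e$ is bounded in $L^2$. In \cite[Theorem 3.5]{CX} the limit $\E\norm{y_\e-\varrho}_{\HT}\to0$ is asserted under hypotheses that include ours but do not imply (i). Indeed, take a nonzero $\phi\in C_c^\infty(\R;\R)$ and
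\[
u_0^\e=u_0\equiv(0,0,1),\qquad v_0^\e=\e^{-1/2}(\phi,0,0).
\]
These data satisfy all the assumptions made there, and $u\equiv u_0$, $\varrho=0$. However, (i) fails, and formula \eqref{expansion} below shows that $\E\norm{y_\e}_{\HT}\asymp\e^{(H-1)/2}\to\infty$. The discrepancy arises in the proof of \cite[Lemma 9.2]{CX}, where a variation of constants formula is written without the contribution of the initial value $\e^{H/2}v_0^\e$.
\end{Remark}

\section{Uniform estimates}

From now on Hypotheses \ref{H1} and \ref{H2} are in force. In the proofs of this section we drop the subscript $\e$.

Fix a smooth nonincreasing function $\chi$, with $\chi=1$ on $(-\infty,0]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\le1$. For $R\in\mathbb N$, set
\[
\psi(t,x):=\chi\big(\sqrt{1+x^2}+t/\sqrt\e-R\big).
\]
Then $\psi$ has compact support in $[0,T]\times\R$, it increases to $1$ as $R\to\infty$, and
\begin{equation}\label{cone}
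|\partial_x\psi|\le-\sqrt\e\,\partial_t\psi\le1.
\end{equation}

\begin{Lemma}\label{lem-cone}
Let $p,q$ be adapted processes with paths in $C([0,T];L^2_{\rm loc})$ such that, as distributions in $x$,
\[
dp=(\partial_xq+f)\,dt,\qquad\e\,dq=(\partial_xp+g)\,dt+\sqrt\e\sum_kh_k\,d\beta_k.
\]
Assume that $f,g,h_k$ are progressively measurable, and that $|f|^2+|g|^2+\sum_k|h_k|^2$ is a.s.\ integrable on bounded subsets of $[0,T]\times\R$. Then, a.s., for all $t\in[0,T]$,
\begin{align*}
\Big[\norm{\psi p}^2+\e\norm{\psi q}^2\Big]_0^t\le{}&\int_0^t\!\!\int_\R\psi^2\Big(2p\cdot f+2q\cdot g+\sum_k|h_k|^2\Big)dx\,ds\\
&+2\sqrt\e\sum_k\int_0^t\Inner{\psi^2q,h_k}\,d\beta_k.
\end{align*}
\end{Lemma}

\begin{proof}
Mollify all the functions in $x$, which preserves the system. For the mollified processes, It\^o's formula gives the assertion as an equality, with the additional drift
\[
\int_\R\Big(\partial_t(\psi^2)\,(|p|^2+\e|q|^2)-2\,\partial_x(\psi^2)\,p\cdot q\Big)dx.
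\]
This is nonpositive, by \eqref{cone} and $2\sqrt\e|p||q|\le|p|^2+\e|q|^2$. The remaining terms contain no derivatives. They converge in probability, uniformly in $t$, when the mollification is removed.
\end{proof}

\subsection{Estimate in $\dot H^1\times L^2$}

\begin{Lemma}
For every $\e\in(0,1)$, a.s., for all $t\in[0,T]$,
\begin{equation}\label{energy}
\norm{\partial_xu_\e(t)}^2+\e\norm{v_\e(t)}^2+2\gamma\int_0^t\norm{v_\e(s)}^2ds\le\Lambda^2.
\end{equation}
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem-cone} to \eqref{system}, with $p=j$, $q=\vt$, $f=2n$, $g=-\gamma_0\vt$ and $h_k=-v\xi_k^\e$. We have $p\cdot f=q\cdot h_k=0$ and
\[
2q\cdot g+\sum_k|h_k|^2=(c_0-2\gamma_0)|v|^2=-2\gamma|v|^2.
\]
It remains to let $R\to\infty$.
\end{proof}

\subsection{Estimate in $L^2(0,T;\dot H^2)$}

We fix $\e_0\in(0,1)$ such that $8\sqrt{\e_0}\,\Lambda^2\le\gamma$.

\begin{Lemma}\label{lem-H2}
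For every $\e\le\e_0$,
\begin{equation}\label{second}
\E\int_0^T\norm{\partial_x^2u_\e(t)}^2dt+\e^2\sup_{t\in[0,T]}\E\norm{\partial_x\vt_\e(t)}^2\lesssim1+E_\e.
\end{equation}
\end{Lemma}

\begin{proof}
Differentiating \eqref{system} in $x$, we see that Lemma \ref{lem-cone} applies to
\[
p=\partial_xj,\qquad q=\partial_x\vt+\frac\gamma\e\,j,
\]
with
\[
f=-\frac\gamma\e\,p+2\,\partial_xn,\qquad g=\gamma\,\partial_tj-\gamma_0\,\partial_x\vt,\qquad h_k=-\partial_x(v\xi_k^\e).
\]
Since $n=(n\cdot u)u$ and $p\cdot u=0$, we have $p\cdot\partial_xn=(n\cdot u)(p\cdot\partial_xu)$. Using also \eqref{algebra}, \eqref{sums} and $2(\gamma_0-\gamma)=c_0$, we obtain the pointwise bounds
\begin{align*}
2p\cdot f&\le-\frac{2\gamma}\e|p|^2+4|v||j|^2|p|,\\
2q\cdot g&\le-c_0|\partial_x\vt|^2-\frac{\gamma c_0}{2\e}\,\partial_t|j|^2,\\
\sum_k|h_k|^2&\le c_0|\partial_x\vt|^2+c_0|j|^2|v|^2+\frac{c_1}\e|v|^2.
\end{align*}
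The terms in $|\partial_x\vt|^2$ cancel in the sum. Since $\psi$ is nonincreasing in time, \eqref{energy} gives
\[
-\int_0^t\!\!\int_\R\psi^2\,\partial_s|j|^2\,dx\,ds\le\Lambda^2,\qquad\int_0^t\norm v^2ds\le\frac{\Lambda^2}{2\gamma}.
\]
Set $P:=\norm{\psi p}$ and $\Phi:=\e P^2+\norm{\psi(\e\,\partial_x\vt+\gamma j)}^2$. After multiplication by $\e$, Lemma \ref{lem-cone} yields
\begin{equation}\label{Phi}
\Phi(t)+2\gamma\int_0^tP^2ds\le\Phi(0)+c+\e\int_0^t\!\!\int_\R\psi^2|j|^2\big(4|v||p|+c_0|v|^2\big)dx\,ds+N(t),
\end{equation}
where $N$ is a continuous local martingale with $N(0)=0$.

Now $\sup_x\psi|j|^2\le\frac12\int|\partial_x(\psi|j|^2)|\,dx\le\Lambda(\Lambda+P)$, and $\sqrt\e\norm v\le\Lambda$. Hence, for $\e\le\e_0$,
\[
\e\int_\R\psi^2|j|^2\big(4|v||p|+c_0|v|^2\big)dx\le\Lambda(\Lambda+P)\big(4\sqrt\e\,\Lambda P+c_0\Lambda^2\big)\le\gamma P^2+c.
\]
Also, $\norm{\partial_x\vt(0)}\lesssim\norm{v_0^\e}_{H^1}$ by \eqref{Agmon}, so that $\Phi(0)\lesssim1+E_\e$. We localize $N$ in \eqref{Phi}, take expectations and use Fatou's lemma, to get
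\[
\E\,\Phi(t)+\gamma\,\E\int_0^tP^2ds\lesssim1+E_\e.
\]
Letting $R\to\infty$, we obtain the bound for $\partial_x\vt$, and the same bound for $\E\int_0^T\norm{\partial_xj}^2dt$. Finally, $\norm{\partial_x^2u}^2\le\norm{\partial_xj}^2+\Lambda^3\norm{\partial_xj}$, by \eqref{moduli} and \eqref{Agmon}.
\end{proof}

\begin{Remark}\label{global}
Fix $\e\le\e_0$. By \eqref{energy}, \eqref{second} and $\norm{v_\e}_{L^4}^4\le\norm{\vt_\e}^3\norm{\partial_x\vt_\e}$, each drift term in \eqref{SPDE} belongs to $L^2(\Omega;\HT)$. Moreover, $\sum_k\norm{\vt_\e\xi_k^\e}^2=c_0\norm{v_\e}^2$. Thus \eqref{SPDE} holds in $L^2$, and $v_\e$ is a continuous $L^2$-valued semimartingale. This uses only that $E_\e$ is finite.
\end{Remark}

\section{The convergence of $u_\e$ - Proof of Theorem \ref{LLN}}

The limit is identified by means of \eqref{energy} alone.

\begin{Lemma}\label{lem-limit}
Suppose that $u_0^\e\to u_0$ in $L^2_{\rm loc}$. Then \eqref{heat} has a unique solution $u$. It satisfies
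\begin{equation}\label{energy-u}
\norm{\partial_xu(t)}^2+2\gamma\int_0^t\norm{\partial_tu(s)}^2ds\le\Lambda^2,\qquad t\in[0,T],
\end{equation}
and its currents $j:=u\times\partial_xu$ and $\vt:=u\times\partial_tu$ satisfy
\begin{equation}\label{conservation}
\gamma_0\,\vt=\partial_xj.
\end{equation}
Moreover, $\E\norm{u_\e-u}^2_{C([0,T];L^2(I))}\to0$ for every bounded interval $I$.
\end{Lemma}

\begin{proof}
Uniqueness is proved in Lemma \ref{lem-monotone}. By \eqref{system}, we have a.s., as distributions on $(0,T)\times\R$,
\begin{equation}\label{weak}
\partial_xj_\e-\gamma_0\vt_\e=\partial_tF_\e,\qquad F_\e(t):=\e\,\vt_\e(t)+\sqrt\e\int_0^tv_\e\,dw^\e.
\end{equation}
The It\^o isometry and \eqref{energy} give $\E\norm{F_\e}^2_{\HT}\lesssim\e$. Let $\{\e_l\}$ be any summable sequence in $(0,1)$. Then $F_{\e_l}\to0$ in $\HT$, a.s. We fix $\omega$ for which this holds, and for which \eqref{energy} and \eqref{weak} hold for every $\e_l$.

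By \eqref{energy} and \eqref{Agmon}, along this sequence
\[
|u_\e(t,x)-u_\e(t,x')|\le\Lambda|x-x'|^{1/2},\qquad\norm{u_\e(t)-u_\e(s)}_{L^\infty}^2\le2\Lambda\norm{u_\e(t)-u_\e(s)}\lesssim|t-s|^{1/2}.
\]
Hence every subsequence has a further subsequence that converges locally uniformly on $[0,T]\times\R$, with first derivatives converging weakly in $\HT$. The limit $u$ takes values in $\mathbb S^2$, starts from $u_0$ and satisfies \eqref{energy-u}. Each current is the product of a locally uniformly convergent factor and a weakly convergent one. We may therefore pass to the limit in \eqref{weak}, which gives \eqref{conservation}.

In particular, $j\in L^2(0,T;H^1)$. Differentiating the identity $\partial_xu=j\times u$, we find
\[
\partial_x^2u=\gamma_0\,\vt\times u+j\times\partial_xu=\gamma_0\,\partial_tu-|\partial_xu|^2u.
\]
The right-hand side belongs to $\HT$, by \eqref{Agmon} applied to $j$. So $u$ is a solution of \eqref{heat}. By uniqueness, it depends neither on the subsequence nor on $\omega$.

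We have shown that $u_{\e_l}\to u$ locally uniformly, a.s. Every sequence tending to $0$ has a summable subsequence, and $|u_\e-u|\le2$. The last assertion follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LLN}]
We may assume $\delta_1,\delta_2\ge0$. Let $\rho_\e:=u_\e-u$. By Lemma \ref{lem-limit}, $\rho_\e\to0$ in $L^2(\Omega;C([0,T];L^2(I)))$. By \eqref{energy} and \eqref{second}, the family $\{\rho_\e\}_{\e\le\e_0}$ is bounded in $L^2(\Omega;L^\infty(0,T;H^1(I)))$ and in $L^2(\Omega;L^2(0,T;H^2(I)))$. We conclude by H\"older's inequality and the interpolation inequality
\[
\norm f_{H^\delta(I)}\lesssim\norm f_{L^2(I)}^{1-\delta/k}\norm f_{H^k(I)}^{\delta/k},\qquad0\le\delta<k,\quad k=1,2.\qedhere
\]
\end{proof}

\section{Further uniform estimates}

We now prove \eqref{rate-intro}, in a slightly stronger form.

\begin{Lemma}\label{lem-rate}
In the setting of Lemma \ref{lem-limit}, let $\e\le\e_0$ and assume that $u_0^\e-u_0\in L^2$. Set
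\[
\rho_\e:=u_\e-u,\qquad X_\e:=\sup_{t\in[0,T]}\norm{\rho_\e(t)}^2+\int_0^T\norm{\rho_\e(t)}_{H^1}^2dt.
\]
Then
\begin{equation}\label{rate}
\big(\E X_\e^2\big)^{1/2}\lesssim\e+\norm{u_0^\e-u_0}^2.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{energy} and \eqref{energy-u}, the paths of $\rho_\e$ belong to $W^{1,2}(0,T;L^2)$ and $X_\e$ is a bounded random variable. By Remark \ref{global}, the product rule applies to $\Inner{\rho_\e,v_\e}$ and gives
\begin{align*}
&d\Big(\frac{\gamma_0}2\norm{\rho_\e}^2+\e\Inner{\rho_\e,v_\e}\Big)\\
&\qquad=\Big(\Inner{\rho_\e,\tau(u_\e)-\tau(u)}+\e\Inner{v_\e-\partial_tu,v_\e}-\e\Inner{\rho_\e,|v_\e|^2u_\e}\Big)dt+dN_\e,
\end{align*}
where $N_\e(t):=\sqrt\e\sum_k\int_0^t\Inner{\rho_\e,\vt_\e\xi_k^\e}\,d\beta_k$.

By Lemma \ref{lem-monotone}, the first term of the drift is at most $-\frac12\norm{\partial_x\rho_\e}^2+\frac12\Lambda^4\norm{\rho_\e}^2$. The time integral of the second is $O(\e)$, by \eqref{energy} and \eqref{energy-u}. The third is nonpositive, because $\rho_\e\cdot u_\e=1-u\cdot u_\e\ge0$. Finally,
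\[
\e|\Inner{\rho_\e,v_\e}|\le\frac{\gamma_0}4\norm{\rho_\e}^2+\frac{\e\Lambda^2}{\gamma_0}.
\]
Let $a_\e$ denote the right-hand side of \eqref{rate}. Gronwall's lemma, applied to each path, gives
\[
X_\e\lesssim a_\e+\sup_{t\in[0,T]}|N_\e(t)|.
\]
By \eqref{sums} and \eqref{energy}, the quadratic variation of $N_\e$ is at most $c_0\,\e\int_0^T\norm{\rho_\e}^2\norm{v_\e}^2dt\lesssim\e X_\e$. Doob's inequality then yields
\[
\E X_\e^2\lesssim a_\e^2+\e\,\E X_\e\le a_\e^2+a_\e\big(\E X_\e^2\big)^{1/2},
\]
and \eqref{rate} follows.
\end{proof}

\section{Convergence of $z_\e$}\label{sec-z}

In this section and the next, the assumptions of Theorem \ref{CLT} hold and $\e\le\e_0$. Let $S(t):=e^{t\partial_x^2/\gamma_0}$. Since $\int_0^Te^{-2t\zeta^2/\gamma_0}dt\asymp(1+\zeta^2)^{-1}$, we have
\begin{equation}\label{smoothing}
\norm{S(\cdot)f}_{\HT}\asymp\norm f_{H^{-1}}.
\end{equation}
We want to compare the stochastic convolutions
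\[
z_\e(t):=\frac1{\gamma_0}\int_0^tS(t-s)\,\vt_\e(s)\,Q^\e dw^H(s),\qquad z(t):=\frac1{\gamma_0}\int_0^tS(t-s)\,\vt(s)\,dw^H(s).
\]

\subsection{An estimate for the noise}

For $f\in L^2$ and a bounded, real, even function $m$, we set
\[
J_m(f):=\sum_k\norm{f\,\F(m\,e_k^H\mu_H)}_{H^{-1}}^2.
\]
The Fourier transform of $f\,\F(m\,e_k^H\mu_H)$ at $\zeta$ is $\int\F f(\zeta+\lambda)\,m(\lambda)\,e_k^H(\lambda)\,\mu_H(d\lambda)$. Hence, by Parseval's identity in $L^2(\mu_H;\mathbb C)$,
\begin{equation}\label{J}
J_m(f)=\frac1{2\pi}\int_\R\int_\R\frac{|\F f(\zeta)|^2\,m(\lambda)^2}{1+(\zeta-\lambda)^2}\,\mu_H(d\lambda)\,d\zeta.
\end{equation}
In particular, $J_{m_\e}\le J_1$.

\begin{Lemma}\label{lem-J}
For every $\delta>0$ there is a constant $c_\delta$ such that
\[
J_1(f)\le\delta\norm f^2+c_\delta\norm f_{H^{-1}}^2,\qquad f\in L^2.
\]
In particular, $J_1(f)\lesssim\norm f^2$.
\end{Lemma}

\begin{proof}
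We split the integral in $\lambda$ at $|\lambda|=K$. For $|\lambda|\le K$ we use the inequality $1+\zeta^2\le2(1+\lambda^2)(1+(\zeta-\lambda)^2)$. This gives
\[
\int_\R\frac{\mu_H(d\lambda)}{1+(\zeta-\lambda)^2}\le\pi a_HK^{1-2H}+\frac{2(1+K^2)\,\mu_H([-K,K])}{1+\zeta^2}.
\]
The last term is finite because $H<1$. The first is less than $\delta$ for large $K$ because $H>1/2$.
\end{proof}

\subsection{Convergence of the integrand and conclusion}

\begin{Lemma}\label{lem-theta}
If $\sqrt\e\,\norm{v_0^\e}_{H^{-1}}\to0$, then $\vt_\e\to\vt$ in $L^2(\Omega\times(0,T);H^{-1})$.
\end{Lemma}

\begin{proof}
By \eqref{energy}, the second equation in \eqref{system} holds in $H^{-1}$. Let $k_\e(t):=(\gamma_0/\e)e^{-\gamma_0t/\e}$, and let $*$ denote convolution in time over $[0,t]$. Solving for $\vt_\e$ and using \eqref{conservation}, we get
\begin{align*}
\vt_\e(t)={}&(k_\e*\vt)(t)+\frac1{\gamma_0}\big(k_\e*\partial_x(j_\e-j)\big)(t)+e^{-\gamma_0t/\e}\,u_0^\e\times v_0^\e\\
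&-\e^{-H/2}\int_0^te^{-\gamma_0(t-s)/\e}\,v_\e(s)\,Q^\e dw^H(s)=:\sum_{i=1}^4I_i^\e(t).
\end{align*}
Since $k_\e$ is an approximate identity, $I_1^\e\to\vt$ in $\HT$. Next, $j_\e-j=u_\e\times\partial_x\rho_\e+\rho_\e\times\partial_xu$, so that $\norm{j_\e-j}\lesssim\norm{\rho_\e}_{H^1}$. By Young's inequality and \eqref{rate},
\[
\E\int_0^T\norm{I_2^\e}_{H^{-1}}^2dt\lesssim\E X_\e\to0.
\]
The cross product with $u_0^\e$ is bounded on $H^1$ uniformly in $\e$, and hence also on $H^{-1}$. Therefore
\[
\int_0^T\norm{I_3^\e}_{H^{-1}}^2dt\lesssim\e\norm{v_0^\e}_{H^{-1}}^2\to0.
\]
Finally, by the It\^o isometry, Lemma \ref{lem-J} and \eqref{energy},
\[
\E\int_0^T\norm{I_4^\e}_{H^{-1}}^2dt\le\frac{\e^{1-H}}{2\gamma_0}\,\E\int_0^TJ_{m_\e}(v_\e(s))\,ds\lesssim\e^{1-H}\to0.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem-z}
The processes $z$ and $z_\e$ are bounded in $L^2(\Omega;\HT)$, uniformly in $\e$. If $\sqrt\e\,\norm{v_0^\e}_{H^{-1}}\to0$, then $z_\e\to z$ in $L^2(\Omega;\HT)$.
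\end{Lemma}

\begin{proof}
The It\^o isometry, Fubini's theorem and \eqref{smoothing} give $\E\norm{z_\e}_{\HT}^2\lesssim\E\int_0^TJ_{m_\e}(\vt_\e)\,ds$. This is bounded, by Lemma \ref{lem-J} and \eqref{energy}, and the same argument applies to $z$. Writing $\vt_\e Q^\e-\vt=(\vt_\e-\vt)Q^\e+\vt(Q^\e-\mathrm{Id})$, we obtain in the same way
\[
\E\norm{z_\e-z}_{\HT}^2\lesssim\E\int_0^TJ_1(\vt_\e-\vt)\,ds+\int_0^TJ_{m_\e-1}(\vt)\,ds.
\]
The last term tends to $0$, by dominated convergence in \eqref{J}. The family $\vt_\e-\vt$ is bounded in $L^2(\Omega;\HT)$. So, by Lemmas \ref{lem-J} and \ref{lem-theta}, the upper limit of the other term is $O(\delta)$ for every $\delta>0$.
\end{proof}

\section{Fluctuations of $u_\e$ - Proof of Theorem \ref{CLT}}

\subsection{The linearized equation}\label{sub-linear}

Let $\G F(t):=\gamma_0^{-1}\int_0^tS(t-s)F(s)\,ds$. We have
\begin{equation}\label{G}
\norm{\G F}_{\HT}\lesssim\norm F_{L^1(0,T;H^{-1})},\qquad\norm{\partial_x^2\G F}_{\HT}\le\norm F_{\HT}.
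\end{equation}
The first bound follows from \eqref{smoothing} and Minkowski's inequality. The second is Young's inequality in time at each frequency, since $\gamma_0^{-1}\int_0^T\zeta^2e^{-t\zeta^2/\gamma_0}dt\le1$.

Next, let
\[
B(t)y:=|\partial_xu(t)|^2y+2(\partial_xu(t)\cdot\partial_xy)\,u(t).
\]
For $y\in L^2$, this denotes the functional $\varphi\mapsto\Inner{y,|\partial_xu|^2\varphi-2\partial_x((u\cdot\varphi)\partial_xu)}$ on $H^1$. By \eqref{Agmon} and \eqref{energy-u},
\[
\norm{B(t)y}_{H^{-1}}\lesssim b(t)\norm y,\qquad b:=\norm{\partial_xu}_{H^1}\in L^2(0,T).
\]
Hence $Ly:=\G(By)$ defines a bounded operator on $\HT$, with
\begin{equation}\label{L}
\norm{Ly}_{\HT}\lesssim\int_0^Tb(t)\norm{y(t)}\,dt.
\end{equation}
A mild solution of \eqref{linear} is a process $\varrho\in L^2(\Omega;\HT)$ such that $\varrho=L\varrho+z$.

\begin{Lemma}
The operator $\mathrm{Id}-L$ has a bounded inverse on $\HT$.
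\end{Lemma}

\begin{proof}
By \eqref{L}, we can split $[0,T]$ into finitely many intervals so that $\norm{Ly}_{\HT}\le\frac12\norm y_{\HT}$ whenever $y$ is supported in one of them. The value $Ly(t)$ depends only on the restriction of $y$ to $[0,t]$. So, in the corresponding decomposition of $\HT$, the operator $\mathrm{Id}-L$ is block triangular, with invertible diagonal blocks.
\end{proof}

Thus $\varrho=(\mathrm{Id}-L)^{-1}z$ is the unique solution of \eqref{linear}.

\subsection{Proof of Theorem \ref{CLT}}

The existence and uniqueness of $u$ and $\varrho$ have been established, so only the equivalence remains.

\smallskip

{\em Step 1 - An expansion of $y_\e$.} Expanding $u_\e=u+\rho_\e$, we find
\[
\tau(u_\e)-\tau(u)-\e|v_\e|^2u_\e=\partial_x^2\rho_\e+B\rho_\e+\mathcal R_\e,
\]
where
\[
\mathcal R_\e:=\big(|\partial_x\rho_\e|^2-\e|v_\e|^2\big)u_\e+2(\partial_xu\cdot\partial_x\rho_\e)\rho_\e.
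\]
By \eqref{Agmon} and \eqref{energy-u}, $\norm{\mathcal R_\e}_{L^1}\lesssim\norm{\rho_\e}_{H^1}^2+\e\norm{v_\e}^2$. Hence
\begin{equation}\label{remainder}
\norm{\mathcal R_\e}_{L^1(0,T;H^{-1})}\lesssim X_\e+\e.
\end{equation}
By \eqref{SPDE} and \eqref{heat}, the process $\sigma_\e:=\rho_\e+\e v_\e/\gamma_0$ satisfies, in $H^{-2}$,
\[
\gamma_0\,d\sigma_\e=\Big(\partial_x^2\sigma_\e+B\rho_\e+\mathcal R_\e-\frac\e{\gamma_0}\,\partial_x^2v_\e\Big)dt+\e^{1-H/2}\,\vt_\e\,Q^\e dw^H.
\]
We apply the variation of constants formula and divide by $\e^{1-H/2}$. The result is
\begin{equation}\label{expansion}
(\mathrm{Id}-L)(y_\e-\varrho)=\frac{\e^{H/2}}{\gamma_0}\,S(\cdot)v_0^\e+(z_\e-z)+r_\e,
\end{equation}
where
\[
r_\e:=\e^{H/2-1}\Big(S(\cdot)(u_0^\e-u_0)+\G\mathcal R_\e-\frac\e{\gamma_0}\big(v_\e+\partial_x^2\G v_\e\big)\Big).
\]
By \eqref{G}, \eqref{remainder}, \eqref{rate} and \eqref{energy},
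\[
\norm{r_\e}_{L^2(\Omega;\HT)}\lesssim\e^{H/2-1}\big(\norm{u_0^\e-u_0}+\norm{u_0^\e-u_0}^2+\e\big),
\]
which tends to $0$ by \eqref{position}. The first term on the right of \eqref{expansion} is deterministic. By \eqref{smoothing}, its norm in $\HT$ is comparable to $\e^{H/2}\norm{v_0^\e}_{H^{-1}}$.

\smallskip

{\em Step 2 - Sufficiency of} (i). If (i) holds, then $\sqrt\e\,\norm{v_0^\e}_{H^{-1}}\to0$ and Lemma \ref{lem-z} applies. All three terms on the right of \eqref{expansion} then tend to $0$ in $L^2(\Omega;\HT)$. Applying $(\mathrm{Id}-L)^{-1}$, we obtain (ii), which implies (iii).

\smallskip

{\em Step 3 - Necessity of} (i). Assume (iii). The left-hand side of \eqref{expansion} tends to $0$ in probability, while $z_\e-z+r_\e$ stays bounded in $L^2(\Omega;\HT)$ as $\e\to0$. So the deterministic term stays bounded, that is, $\e^{H/2}\norm{v_0^\e}_{H^{-1}}=O(1)$. Since $H<1$, this gives $\sqrt\e\,\norm{v_0^\e}_{H^{-1}}\to0$, and $z_\e\to z$ by Lemma \ref{lem-z}. Returning to \eqref{expansion}, we see that the deterministic term tends to $0$. This is (i). \qed

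\appendix

\section{Uniqueness for the heat flow harmonic map equation}

\begin{Lemma}\label{lem-monotone}
Let $u_1,u_2\in\dot H^2\cap M$, with $\norm{\partial_xu_i}\le K$ and $\rho:=u_1-u_2\in L^2$. Then
\begin{equation}\label{monotone}
\Inner{\rho,\tau(u_1)-\tau(u_2)}\le-\frac12\norm{\partial_x\rho}^2+\frac{K^4}2\norm\rho^2.
\end{equation}
In particular, \eqref{heat} has at most one solution.
\end{Lemma}

\begin{proof}
Since $|u_1|=|u_2|=1$, we have $\rho\cdot u_1=-\rho\cdot u_2=|\rho|^2/2$. Integrating by parts and using \eqref{Agmon},
\begin{align*}
\Inner{\rho,\tau(u_1)-\tau(u_2)}&=-\norm{\partial_x\rho}^2+\frac12\int_\R\big(|\partial_xu_1|^2+|\partial_xu_2|^2\big)|\rho|^2dx\\
&\le-\norm{\partial_x\rho}^2+K^2\norm\rho\,\norm{\partial_x\rho},
\end{align*}
which gives \eqref{monotone}. If $u_1,u_2$ solve \eqref{heat}, then $\rho\in W^{1,2}(0,T;L^2)$ and $\rho(0)=0$. By \eqref{monotone}, $\gamma_0\frac d{dt}\norm\rho^2\le K^4\norm\rho^2$ for a suitable $K$, and so $\rho=0$.
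\end{proof}

\begin{Remark}
Uniqueness also holds among bounded $\R^3$-valued solutions of the same regularity, which is the class used in \cite{CX}. As observed there, for such a solution $h:=|u|^2-1$ satisfies $\gamma_0\partial_th=\partial_x^2h+2|\partial_xu|^2h$ and $h(0)=0$. Hence $\gamma_0\frac d{dt}\norm h^2\le4\norm{\partial_xu}_{L^\infty}^2\norm h^2$, and $h=0$ by Gronwall's lemma.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BL} C.-E. Br\'ehier, Z. Lei, {\em Strong and weak rates of convergence in the Smoluchowski--Kramers approximation for stochastic partial differential equations}, arXiv:2604.14752.

\bibitem{BNP} Y. Brenier, R. Natalini, M. Puel, {\em On a relaxation approximation of the incompressible Navier--Stokes equations}, Proc. Amer. Math. Soc. 132 (2004), 1021--1028.

\bibitem{BC} Z. Brze\'zniak, S. Cerrai, {\em Stochastic wave equations with constraints: well-posedness and Smoluchowski--Kramers diffusion approximation}, Comm. Math. Phys. 406 (2025), article 223.

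\bibitem{BO} Z. Brze\'zniak, M. Ondrej\'at, {\em Strong solutions to stochastic wave equations with values in Riemannian manifolds}, J. Funct. Anal. 253 (2007), 449--481.

\bibitem{BO2} Z. Brze\'zniak, M. Ondrej\'at, {\em Stochastic geometric wave equations with values in compact Riemannian homogeneous spaces}, Ann. Probab. 41 (2013), 1938--1977.

\bibitem{CF} S. Cerrai, M. Freidlin, {\em On the Smoluchowski--Kramers approximation for a system with an infinite number of degrees of freedom}, Probab. Theory Related Fields 135 (2006), 363--394.

\bibitem{CX0} S. Cerrai, M. Xie, {\em The small-mass limit for some constrained wave equations with nonlinear conservative noise}, arXiv:2409.08021.

\bibitem{CX} S. Cerrai, M. Xie, {\em Parabolic scaling of a stochastic wave map with co-normal noise: limit and fluctuations}, arXiv:2506.06520.

\bibitem{Ch} Y. Chen, {\em The weak solutions to the evolution problems of harmonic maps}, Math. Z. 201 (1989), 69--74.

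\bibitem{JLTZ} N. Jiang, Y.-L. Luo, S. Tang, A. Zarnescu, {\em A scaling limit from the wave map to the heat flow into $\mathbb S^2$}, arXiv:1801.01256.

\bibitem{Sh} J. Shatah, {\em Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math. 41 (1988), 459--469.

\bibitem{Te} R. Temam, {\em Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, second edition, Springer, 1997.

\end{thebibliography}

\end{document}
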